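\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Spech}{\Spec^{\mathrm{h}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{gm}}}
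\newcommand{\DMet}{\mathrm{DM}_{\textup{\'et}}}
\newcommand{\DMgmet}{\mathrm{DM}^{\mathrm{gm}}_{\textup{\'et}}}
\newcommand{\DMlet}{\mathrm{DM}^{\vee}_{\textup{\'et}}}
\newcommand{\KM}{K^{\mathrm{M}}_{\bullet}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fs}{\FF_{\mathrm{s}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}
\title[Tannakian categories and mixed motives]{Tensor ideals in Tannakian categories and mixed motives, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallauer, following Rydh, showed that the bounded derived category of a Tannakian category of characteristic zero has only the two obvious thick tensor ideals. Under the motivic conjectures he deduced the same for rational mixed motives. We give a half-page proof in which a truncation and the Koszul sign rule replace algebraic stacks and compact generation. We also reprove his conditional classification of integral \'etale motives, with Kummer theory in place of the Benson--Carlson--Rickard theorem.
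\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\FF$ and write $\DM(\FF;\QQ)$ for Voevodsky's category of geometric motives with rational coefficients. One expects, possibly after enlarging the coefficients to a field $K$, a tensor triangulated equivalence
\begin{equation}
\label{eq:conj}
\DM(\FF;K)\overset{?}{\simeq}\Db(\cA)
\end{equation}
with $\cA$ Tannakian. In~\cite{Gal21}, Gallauer worked out what this implies for the classification of motives. The purpose of this note is to give simpler proofs of his three theorems, in their original generality. Call a non-zero tensor triangulated category \emph{simple} if each non-zero object generates it as a thick tensor ideal. The first result is the following (see Theorem~\ref{thm:rational}).

\begin{ThmIntro}
\label{ThmA}
If an equivalence~\eqref{eq:conj} exists, then $\DM(\FF;\QQ)$ is simple.
\end{ThmIntro}

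\noindent Its substance is an unconditional statement, which Gallauer attributes to Rydh (see Theorem~\ref{thm:tannaka}).

\begin{ThmIntro}
\label{ThmB}
The category $\Db(\cA)$ is simple for every Tannakian category $\cA$ of characteristic zero, neutral or not.
\end{ThmIntro}

\noindent The only earlier proof we know of is the one in~\cite{Gal21}. It reduces to finitely generated~$\cA$, and uses Deligne's theorems~\cite{Del90} to pass to quasi-coherent sheaves on an algebraic gerbe. It then invokes compact generation of the unbounded derived category~\cite{DG13,HR15}, and concludes with a descent theorem for thick tensor ideals~\cite{HR17}.

Our proof uses none of these steps and stays among bounded complexes. The top cohomology of a non-zero complex $X$ yields an epimorphism onto the unit which vanishes modulo $X$. Its extension class is therefore a split monomorphism modulo~$X$. But this class is tensor-nilpotent for reasons of sign, so the unit vanishes modulo~$X$. The sign argument is Kimura's~\cite[Proposition~6.1]{Kim05}, with a precursor in~\cite{Voe95}. The use of nilpotence to compare ideals is a familiar method of Hopkins, Neeman and Thomason, see~\cite{Tho97}. What we add is that a single class of degree one suffices, so that no bound on cohomological dimension is needed.

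The third result concerns integral \'etale motives (see Theorem~\ref{thm:etale}).

\begin{ThmIntro}
\label{ThmC}
Suppose $\DM(\FF;\QQ)$ is simple, and let $p$ be the exponential characteristic of $\FF$. Then Balmer's comparison map for $\ZZ(1)[1]$,
\[
\rho:\Spc(\DMgmet(\FF;\ZZ))\to\Spech(\KM(\FF)[1/p]),
\]
is a homeomorphism. The same is true for the category of all rigid \'etale motives.
\end{ThmIntro}

\noindent The proof in~\cite{Gal21} rests, by way of~\cite[Proposition~6.5]{Gal19}, on the classification of thick tensor ideals for all finite groups~\cite{BCR97}. It also uses the surjectivity theorems of~\cite{Bal18} and the $\ell$-adic realization. (Its mod~$\ell$ part is in turn an input to the recent work~\cite{SS26} on Artin--Tate motives.) We keep the foundational facts on \'etale motives, listed in Remark~\ref{rem:facts}, but dispense with these three tools. A maximal counterexample, as in the usual proof of Pfister's local-global principle~\cite[VIII.3]{Lam05}, reduces the problem mod~$\ell$ to the groups of order one and two.

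\section{Derived Tannakian categories are simple}
\label{sec:tannaka}

Tannakian categories are assumed essentially small, and tensor structures are symmetric. An \emph{ideal} of a tensor triangulated category means a thick tensor ideal, and $\ideal{X}$ is the ideal generated by $X$. The Verdier quotient by an ideal $\cJ$ is again tensor triangulated, and the quotient functor is a tensor functor with kernel $\cJ$.

Let $\cA$ be a Tannakian category of characteristic zero. Thus $\cA$ is a rigid abelian tensor category, $\KK=\End(\unit)$ is a field containing $\QQ$, and there is a faithful exact $\KK$-linear tensor functor $\omega$ from $\cA$ to modules over a non-zero commutative $\KK$-algebra. Since $\End(\unit)$ is a field, the only subobjects of $\unit$ are $0$ and $\unit$ \cite[Proposition~1.17]{DM82}.

\begin{Lem}
\label{lem:sign}
Let $a\in\cA$ and let $\delta:\unit\to a[1]$ be a morphism in $\Db(\cA)$. Then $\delta^{\otimes n}=0$ for large $n$.
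\end{Lem}

\begin{proof}
The symmetric group $S_n$ acts trivially on $\unit^{\otimes n}$. By the Koszul sign rule, $\sigma\in S_n$ acts on $(a[1])^{\otimes n}=a^{\otimes n}[n]$ as $\sgn(\sigma)$ times the permutation of the factors of~$a^{\otimes n}$. As $\delta^{\otimes n}$ is equivariant, we get
\[
\delta^{\otimes n}=\epsilon_n[n]\circ\delta^{\otimes n},
\qquad\text{where}\quad
\epsilon_n=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma\in\End_{\cA}(a^{\otimes n}).
\]
The module $\omega(a)$ is dualizable, hence finitely generated. If $n$ exceeds the number of generators then $\omega(\epsilon_n)=0$, and so $\epsilon_n=0$.
\end{proof}

\begin{Thm}
\label{thm:tannaka}
The tensor triangulated category $\Db(\cA)$ is simple.
\end{Thm}

\begin{proof}
Let $X\in\Db(\cA)$ be non-zero. After shifting and truncating, we may assume that $X^i=0$ for $i>0$ and that $h:=\mathrm{H}^0(X)\neq0$. The epimorphism $X^0\to h$ then factors as a composite of chain maps $X^0\to X\to h$. Tensor with the dual $h^*$ and evaluate, to obtain
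\[
\pi:\quad X^0\otimes h^*\longrightarrow X\otimes h^*\longrightarrow h\otimes h^*\longrightarrow\unit.
\]
The evaluation map is non-zero because $h\neq 0$, so its image is all of $\unit$. Hence $\pi$ is an epimorphism in $\cA$. With $a=\ker(\pi)$ we have an exact triangle
\[
a\longrightarrow X^0\otimes h^*\xrightarrow{\ \pi\ }\unit\xrightarrow{\ \delta\ }a[1].
\]
Now pass to $\Db(\cA)/\ideal{X}$. There $\pi=0$, as it factors through $X\otimes h^*$. So $\delta$ has a retraction $r$, and Lemma~\ref{lem:sign} gives $\id_\unit=r^{\otimes n}\circ\delta^{\otimes n}=0$ for large $n$. This means that $\unit\in\ideal{X}$.
\end{proof}

\begin{Rem}[The role of the characteristic]
The fiber functor and the assumption on the characteristic enter only in Lemma~\ref{lem:sign}. For representations of the cyclic group $C_2$ over $\ZZ/2$, the lemma fails for the generator of $\mathrm{H}^1(C_2,\ZZ/2)$. The theorem fails as well, since the perfect complexes form a non-zero proper ideal. This example is responsible for the orderings which appear in Section~\ref{sec:etale}.
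\end{Rem}

\section{Rational mixed motives}
\label{sec:rational}

We work under the same assumption as~\cite[\S\,3]{Gal21}.

\begin{Hyp}
\label{hyp}
For some field $K\supseteq\QQ$ and some Tannakian category $\cA$, the tensor triangulated categories $\DM(\FF;K)$ and $\Db(\cA)$ are equivalent.
\end{Hyp}

\begin{Thm}
\label{thm:rational}
Under Hypothesis~\ref{hyp}, the category $\DM(\FF;\QQ)$ is simple. Consequently, any tensor triangulated functor from it to a non-zero category is conservative.
\end{Thm}

For $K=\QQ$ this is Theorem~\ref{thm:tannaka}. The passage from $K$ to $\QQ$ is an argument of Balmer (cf.\ \cite[\S\,2]{Bal10} and~\cite{Bal18}), which we spell out.

\begin{proof}
Extension of coefficients $M\mapsto M_K$ tensors the groups of morphisms with~$K$, so it is faithful. Let $M\neq 0$, and complete the coevaluation to an exact triangle
\[
W\xrightarrow{\ \xi\ }\unit\longrightarrow M\otimes M^*\longrightarrow W[1].
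\]
The coevaluation becomes a split monomorphism upon tensoring with $M$, so $\xi\otimes M=0$. The objects $Z\in\DM(\FF;K)$ with $\xi_K^{\otimes n}\otimes Z=0$ for some $n$ form an ideal. Indeed, if $m$ works for $Z'$ and $n$ for $Z''$ in an exact triangle $Z'\to Z\to Z''$, then $\xi_K^{\otimes n}\otimes Z$ factors through $Z'$, so $m+n$ works for $Z$. This ideal contains $M_K\neq0$, hence contains $\unit$ by Theorem~\ref{thm:tannaka}. By faithfulness, $\xi^{\otimes n}=0$ for some $n$. As $\xi$ is invertible modulo $\ideal{M}$, we conclude that $\unit\in\ideal{M}$.

Finally, the kernel of a functor as in the statement is a proper ideal, hence zero.
\end{proof}

\section{Integral \'etale motives}
\label{sec:etale}

Let $p$ be the exponential characteristic of $\FF$, and let $\ell$ always denote a prime different from $p$. The category $\DMet(\FF;\ZZ)$ of \'etale motives contains the geometric motives $\DMgmet(\FF;\ZZ)$ and the rigid motives $\DMlet(\FF;\ZZ)$. A motive is rigid if and only if it becomes geometric over a finite separable extension \cite[Theorem~6.3.26]{CD16}. We write $\cT$ for either of these two subcategories.

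Fix a separable closure $\Fs$, and a real closure $\FF_\alpha\subset\Fs$ for each ordering $\alpha$ of~$\FF$. For a field $\FF\subseteq L\subseteq\Fs$, put $G_L=\Gal(\Fs/L)$. Let $\cD_\ell(L)$ be the bounded derived category of finite discrete $G_L$-modules over $\ZZ/\ell$, and write $X_L$ for the restriction of a complex $X$ to $G_L$. For $E/L$ finite, let $A_E=\ZZ/\ell[G_L/G_E]\in\cD_\ell(L)$.

\begin{Rem}[Foundations]
\label{rem:facts}
We use the following standard facts, as does~\cite{Gal21}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{fact:ring}
The graded ring $\bigoplus_n\Hom_\cT(\ZZ,\ZZ(n)[n])$ is $\KM(\FF)[1/p]$. In particular $\End(\unit)=\ZZ[1/p]$. This consequence of the norm residue theorem~\cite{Voe11} is presupposed by the statement of Theorem~\ref{ThmC}. The comparison map $\rho$ is continuous, and a homogeneous element $f$ lies in $\rho(\cP)$ if and only if $\cone(f)\notin\cP$ \cite[Theorem~5.3]{Bal10}. Here $\Spc(\cT)$ is the space of prime ideals, with the sets $\supp(M)=\{\cP\mid M\notin\cP\}$ as a basis of closed subsets.

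\item\label{fact:Q}
Rationalization $M\mapsto M_\QQ$ induces a fully faithful functor $\cT\otimes\QQ\to\DM(\FF;\QQ)$, and every object of the target is a retract of some $M_\QQ$. For geometric motives see \cite[Corollary~5.4.9]{CD16} and \cite[Theorem~16.1.2]{CD19}. The rigid case follows: if $M$ becomes geometric over $E$, then in $\cT\otimes\QQ$ it is a retract of the geometric motive $M\otimes\ZZ(\Spec E)$.

\item\label{fact:ell}
The Rigidity Theorem identifies the rigid objects of $\DMet(\FF;\ZZ/\ell)$ with $\cD_\ell(\FF)$, and $\ZZ/\ell(1)$ with $\mu_\ell$; see \cite[Theorem~6.3.11]{CD16} and \cite[Lemma~6.4]{Gal19}. Reduction of coefficients is thus a tensor triangulated functor $\gamma^*:\cT\to\cD_\ell(\FF)$. Up to sign, it takes the symbol $[a]$ of $a\in\FF^\times$ to the Kummer class of $a$. Restriction of coefficients $\gamma_*$ satisfies $\gamma_*\unit=\cone(\ell)$ and $\gamma_*(\gamma^*M\otimes Z)\simeq M\otimes\gamma_*Z$.

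The functor $\gamma_*$ takes $\cD_\ell(\FF)$ into $\cT$. Indeed, by induction from a Sylow subgroup, each finite module is a retract of an iterated extension of copies of some $A_E=\gamma^*\ZZ(\Spec E)$.
\end{enumerate}
\end{Rem}

\begin{Rem}[Homogeneous primes of Milnor K-theory]
\label{rem:milnor}
By Thornton~\cite{Tho16}, the points of $S:=\Spech(\KM(\FF)[1/p])$ are
\[
\gt=([\FF^\times]),\qquad \gm_\ell=([\FF^\times],\ell),\qquad \gp_\alpha=([P_\alpha],2),
\]
where $P_\alpha\subset\FF^\times$ is the set of positive elements for an ordering $\alpha$. Here is the verification, in any characteristic. The primes containing all symbols $[a]$ are $\gt$ and the $\gm_\ell$. The quotient by $\gp_\alpha$ is the polynomial ring over $\ZZ/2$ on $[-1]$, because $a$ and $1-a$ are never both negative. So $\gp_\alpha$ is prime, and it contains $[a]$ exactly when $a\in P_\alpha$.

Conversely, let $\gp\in S$ and suppose that the subgroup $P=\{a\mid[a]\in\gp\}$ of $\FF^\times$ is proper. From $[a][-a]=0$ we get $\FF^\times=P\cup-P$. Thus $-1\notin P$, and $2[-1]=0$ gives $2\in\gp$. For $a\in P$, the relation $[-a][1+a]=0$ gives $1+a\in P$. So $P=P_\alpha$ for some $\alpha$. As $\gp$ contains $\gp_\alpha$ but no power of $[-1]$, it equals $\gp_\alpha$.
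\end{Rem}

\begin{Thm}
\label{thm:etale}
If $\DM(\FF;\QQ)$ is simple, then $\rho:\Spc(\cT)\to S$ is a homeomorphism.
\end{Thm}

We prepare the proof with two observations. First, let $f^*$ be a tensor triangulated functor, and $f_*$ an exact functor in the opposite direction with $f_*(f^*Y\otimes Z)\simeq Y\otimes f_*Z$ for all $Y$ and $Z$. Then
\begin{equation}
\label{eq:projection}
f^*X\in\ideal{f^*Y}\quad\Longrightarrow\quad X\otimes f_*\unit\in\ideal{Y},
\end{equation}
because $\ideal{f^*Y}$ is the thick subcategory generated by the objects $f^*Y\otimes Z$. This applies to $\gamma^*$ and $\gamma_*$. It also applies to restriction and induction along a finite extension $E/L$, where $f_*\unit=A_E$.

Secondly, the quotient of $\cD_2(\FF_\alpha)=\Db(\ZZ/2[C_2])$ by the ideal of perfect complexes is the stable module category $\stab(\ZZ/2[C_2])$ \cite[Theorem~2.1]{Ric89}. Each of its objects is a direct sum of copies of the unit, so it is simple.

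The next statement, which is unconditional, is all we need about finite coefficients.

\begin{Prop}
\label{prop:local-global}
Let $X,Y\in\cD_\ell(\FF)$ with $Y\neq0$. If $\ell=2$, assume that $X_{\FF_\alpha}$ is perfect for every ordering $\alpha$ for which $Y_{\FF_\alpha}$ is perfect. Then $X\in\ideal{Y}$.
\end{Prop}

We deduce it from a lemma in which Bockstein classes are used as in~\cite{QV72}. For absolute Galois groups, the Steinberg relations can take the place of Serre's theorem on products of Bocksteins.

\begin{Lem}
\label{lem:kummer}
Suppose that a proper ideal $\cJ\subset\cD_\ell(L)$ contains $A_E$ for every finite separable extension $E\neq L$ of $L$. Then either $L=\Fs$, or $\ell=2$ and $L$ is real closed.
\end{Lem}

\begin{proof}
If $[E:L]$ is prime to $\ell$ then $\unit$ is a retract of $A_E$, so $E=L$. Hence $L$ contains a primitive $\ell$th root of unity $\zeta$, and $G_L$ is a pro-$\ell$ group by Sylow's theorem. Use $\zeta$ to identify $\mu_\ell$ with $\ZZ/\ell$. Each $a\in L^\times$ then has a Kummer character $\chi_a\in\mathrm{H}^1(G_L,\ZZ/\ell)=\Hom(\unit,\unit[1])$.

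We claim that $\chi_a$ is invertible modulo $\cJ$ whenever $a$ is not an $\ell$th power. Let $E=L(\sqrt[\ell]{a})$, and let $\sigma$ generate $\Gal(E/L)$. Up to a non-zero scalar, the Bockstein $\beta(\chi_a):\unit\to\unit[2]$ is the class of
\[
0\to\unit\to A_E\xrightarrow{\sigma-1}A_E\to\unit\to0,
\]
so it is invertible modulo $\cJ$. The claim now follows from the classical formula $\beta(\chi_a)=\pm\chi_\zeta\chi_a$. To check the formula, choose $b,\eta\in\Fs$ with $b^{\ell^2}=a$ and $\eta^\ell=\zeta$, and write $g(b)=\eta^{c(g)}b$. Then $c:G_L\to\ZZ/\ell^2$ lifts $\chi_a$, and $c(gh)-c(g)-c(h)=\ell\,\chi_\zeta(g)\chi_a(h)$.

Suppose $L\neq\Fs$. Then $G_L$ has a quotient of order $\ell$, so some $a\in L^\times$ is not an $\ell$th power. For every such $a$, the relations $\chi_a\chi_{-a}=0=\chi_a\chi_{1-a}$ \cite[XIV, \S\,2]{Ser79} show that $\chi_{-a}$ and $\chi_{1-a}$ vanish in the non-zero category $\cD_\ell(L)/\cJ$. By the claim, $-a$ and $1-a$ are $\ell$th powers. It follows that $-1$ is not an $\ell$th power, so $\ell=2$, and that every element is a square up to sign. Taking $a=-x^2$ shows that $1+x^2$ is a non-zero square for all $x\in L^\times$. So $L$ has an ordering whose positive elements are squares. Having no proper extension of odd degree, it is real closed.
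\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local-global}]
Suppose $X\notin\ideal{Y}$, and consider the fields $\FF\subseteq L\subseteq\Fs$ with $X_L\notin\ideal{Y_L}$. The union $L$ of a chain $(L_i)$ of such fields is another one. Indeed, a relation $X_L\in\ideal{Y_L}$ would be witnessed by finitely many bounded complexes, chain maps and homotopies. Choose $\FF'/\FF$ finite Galois such that $G_{\FF'}$ acts trivially on $X$ and $Y$, and $G_{\FF'L}$ acts trivially on these complexes. For large $i$ we have $\Gal(\FF'L/L)=\Gal(\FF'L_i/L_i)$, so the same data would witness $X_{L_i}\in\ideal{Y_{L_i}}$.

By Zorn's lemma there is a maximal such $L$. By maximality and~\eqref{eq:projection}, the proper ideal $\{Z\mid X_L\otimes Z\in\ideal{Y_L}\}$ satisfies the hypothesis of Lemma~\ref{lem:kummer}. Now $Y_{\Fs}$ is a non-zero object of $\Db(\ZZ/\ell)$, so $\unit\in\ideal{Y_{\Fs}}$. This excludes $L=\Fs$. Thus $\ell=2$ and, up to conjugacy, $L=\FF_\alpha$ for some $\alpha$. Applying~\eqref{eq:projection} to $\unit\in\ideal{Y_{\Fs}}$, we see that $\ideal{Y_L}$ contains the regular representation of $C_2$, hence every perfect complex. So $X_L$ is not perfect, and by assumption neither is $Y_L$. Since $\stab(\ZZ/2[C_2])$ is simple, $\ideal{Y_L}$ is all of $\cD_2(L)$, a contradiction.
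\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
To each $x\in S$ we attach a tensor triangulated functor $r_x$, taken from the description of the primes at the end of~\cite{Gal21}:
\begin{align*}
r_{\gt}&:\cT\longrightarrow\DM(\FF;\QQ),\\
r_{\gm_\ell}&:\cT\xrightarrow{\gamma^*}\cD_\ell(\FF)\longrightarrow\cD_\ell(\Fs)=\Db(\ZZ/\ell),\\
r_{\gp_\alpha}&:\cT\xrightarrow{\gamma^*}\cD_2(\FF)\longrightarrow\cD_2(\FF_\alpha)\longrightarrow\stab(\ZZ/2[C_2]).
\end{align*}
The targets are simple. In a simple category the zero ideal is prime, since the objects annihilating a given non-zero object form a proper ideal. So $\ker(r_x)$ is prime.

Moreover, $\rho(\ker r_x)=x$, as one reads off from the list in Remark~\ref{rem:milnor}. Indeed, $r_\gt$ inverts all prime numbers, and $r_{\gm_\ell}$ kills $\ell$ and all symbols. The functor $r_{\gp_\alpha}$ kills $[P_\alpha]$ and inverts $[-1]$, whose cone in $\cD_2(\FF_\alpha)$ is a shift of the regular representation.

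For $M\in\cT$ put $s(M)=\{x\in S\mid r_x(M)\neq0\}$. By the above, $s$ turns direct sums into unions and tensor products into intersections, and $s(\cone f)=V(f)$ for homogeneous $f$.

\smallskip
\emph{Step 1. If $N_\QQ\neq0$, then $n\cdot\id_\unit$ factors through an object of $\ideal{N}$ for some integer $n\neq0$.}
By Remark~\ref{rem:facts}\ref{fact:Q}, the objects $N'_\QQ$ with $N'\in\ideal{N}$ span a triangulated subcategory of $\DM(\FF;\QQ)$, and their retracts form an ideal. By simplicity, the unit is a retract of some $N'_\QQ$. Now clear denominators.

\smallskip
\emph{Step 2. If $s(M)\subseteq s(N)$, then $M\in\ideal{N}$.}
For each $\ell$ we have $\gamma^*M\in\ideal{\gamma^*N}$, since either $\gamma^*M=0$ or Proposition~\ref{prop:local-global} applies. By~\eqref{eq:projection}, $M\otimes\cone(\ell)\in\ideal{N}$. So every non-zero integer acts invertibly on $M$ in $\cT/\ideal{N}$. But some non-zero integer acts as zero there. If $M_\QQ=0$ this follows from Remark~\ref{rem:facts}\ref{fact:Q}. Otherwise $N_\QQ\neq0$, and it follows from Step~1.

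\smallskip
\emph{Step 3. Each $s(M)$ is a finite union of sets of the form $V(f_1,\dots,f_k)$.}
We begin with the points $\gt$ and $\gm_\ell$, which make up $V([-1])$. If $M_\QQ=0$, then $M$ is killed by a non-zero integer. So $s(M)$ omits $\gt$ and contains only finitely many of the points $\{\gm_\ell\}=V(\ell,[-1])$. If $M_\QQ\neq0$, then $s(M)$ contains all of $V([-1])$. For if $\gm_\ell\notin s(M)$, then $M\otimes\cone(\ell)=\gamma_*\gamma^*M=0$, so $\ell$ acts invertibly on every object of $\ideal{M}$. The integer $n\neq 0$ of Step~1 would then be infinitely $\ell$-divisible in $\End(\unit)=\ZZ[1/p]$, which is absurd.

It remains to treat the orderings. If $s(M)$ contains some $\gp_\alpha$, it contains $\gm_2$, and
\[
V(2,[a_1],\dots,[a_k])=\{\gm_2\}\cup\{\gp_\alpha\mid a_1,\dots,a_k\in P_\alpha\}.
\]
So it suffices to show that the condition $\gp_\alpha\in s(M)$ depends only on the signs at $\alpha$ of finitely many elements of $\FF^\times$. Choose $\FF'/\FF$ finite Galois such that $G_{\FF'}$ acts trivially on $\gamma^*M\in\cD_2(\FF)$. The condition depends only on the conjugacy class of the image of $G_{\FF_\alpha}$ in $\Gal(\FF'/\FF)$, that is, on the field $\FF'\cap\FF_\alpha$ up to conjugacy. This is the largest of the finitely many subextensions of $\FF'/\FF$ that embed into $\FF_\alpha$ over $\FF$. A given subextension embeds if and only if the minimal polynomial of a primitive element has a root in $\FF_\alpha$. By Sturm's theorem, this is decided by the signs of finitely many elements of $\FF^\times$.

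\smallskip
\emph{Step 4. Conclusion.}
Let $M\in\cT$. By Step~3, $s(M)=s(M')$ for a finite direct sum $M'$ of objects $\cone(f_1)\otimes\dots\otimes\cone(f_k)$. By Step~2, $\ideal{M}=\ideal{M'}$. Therefore
\[
\supp(M)=\supp(M')=\rho^{-1}(s(M))
\]
by the definition of $\rho$. As $M$ is arbitrary, this says that $\cP=\ker(r_{\rho(\cP)})$ for every prime $\cP$. Hence the continuous map $\rho$ is bijective, with inverse $x\mapsto\ker(r_x)$. It takes each basic closed set $\supp(M)$ to the closed set $s(M)$, so it is a homeomorphism.
\end{proof}

\begin{Rem}[Primes and ideals]
The proof gives the classification in explicit form. The primes of $\cT$ are the kernels of the functors $r_x$, and $M\in\ideal{N}$ if and only if every $r_x$ which kills $N$ also kills $M$. By Remark~\ref{rem:milnor}, the non-trivial specializations are $\gt\rightsquigarrow\gm_\ell$ and $\gp_\alpha\rightsquigarrow\gm_2$, and the points $\gp_\alpha$ carry the Harrison topology.
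\end{Rem}

\begin{thebibliography}{BCR97}

\bibitem[Bal10]{Bal10}
Paul Balmer.
\newblock Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings.
\newblock {\em Algebr. Geom. Topol.}, 10(3):1521--1563, 2010.

\bibitem[Bal18]{Bal18}
Paul Balmer.
\newblock On the surjectivity of the map of spectra associated to a tensor-triangulated functor.
\newblock {\em Bull. Lond. Math. Soc.}, 50(3):487--495, 2018.

\bibitem[BCR97]{BCR97}
David Benson, Jon Carlson, and Jeremy Rickard.
\newblock Thick subcategories of the stable module category.
\newblock {\em Fund. Math.}, 153(1):59--80, 1997.

\bibitem[CD16]{CD16}
Denis-Charles Cisinski and Fr\'ed\'eric D\'eglise.
\newblock \'Etale motives.
\newblock {\em Compos. Math.}, 152(3):556--666, 2016.

\bibitem[CD19]{CD19}
Denis-Charles Cisinski and Fr\'ed\'eric D\'eglise.
\newblock {\em Triangulated categories of mixed motives}.
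\newblock Springer Monographs in Mathematics. Springer, 2019.

\bibitem[Del90]{Del90}
Pierre Deligne.
\newblock Cat\'egories tannakiennes.
\newblock In {\em The Grothendieck Festschrift, Vol.~II}, volume~87 of {\em Progr. Math.}, pages 111--195. Birkh\"auser, 1990.

\bibitem[DG13]{DG13}
Vladimir Drinfeld and Dennis Gaitsgory.
\newblock On some finiteness questions for algebraic stacks.
\newblock {\em Geom. Funct. Anal.}, 23(1):149--294, 2013.

\bibitem[DM82]{DM82}
Pierre Deligne and James Milne.
\newblock Tannakian categories.
\newblock In {\em Hodge cycles, motives, and Shimura varieties}, volume 900 of {\em Lecture Notes in Math.}, pages 101--228. Springer, 1982.

\bibitem[Gal19]{Gal19}
Martin Gallauer.
\newblock tt-geometry of Tate motives over algebraically closed fields.
\newblock {\em Compos. Math.}, 155(10):1888--1923, 2019.

\bibitem[Gal21]{Gal21}
Martin Gallauer.
\newblock A note on Tannakian categories and mixed motives.
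\newblock {\em Bull. Lond. Math. Soc.}, 53, 2021. arXiv:1912.12483.

\bibitem[HR15]{HR15}
Jack Hall and David Rydh.
\newblock Algebraic groups and compact generation of their derived categories of representations.
\newblock {\em Indiana Univ. Math. J.}, 64(6):1903--1923, 2015.

\bibitem[HR17]{HR17}
Jack Hall and David Rydh.
\newblock The telescope conjecture for algebraic stacks.
\newblock {\em J. Topol.}, 10(3):776--794, 2017.

\bibitem[Kim05]{Kim05}
Shun-Ichi Kimura.
\newblock Chow groups are finite dimensional, in some sense.
\newblock {\em Math. Ann.}, 331(1):173--201, 2005.

\bibitem[Lam05]{Lam05}
T.~Y. Lam.
\newblock {\em Introduction to quadratic forms over fields}, volume~67 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, 2005.

\bibitem[QV72]{QV72}
Daniel Quillen and B.~B. Venkov.
\newblock Cohomology of finite groups and elementary abelian subgroups.
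\newblock {\em Topology}, 11:317--318, 1972.

\bibitem[Ric89]{Ric89}
Jeremy Rickard.
\newblock Derived categories and stable equivalence.
\newblock {\em J. Pure Appl. Algebra}, 61(3):303--317, 1989.

\bibitem[Ser79]{Ser79}
Jean-Pierre Serre.
\newblock {\em Local fields}, volume~67 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1979.

\bibitem[SS26]{SS26}
Jean Paul Schemeil and Fraser Sparks.
\newblock Tate and Artin--Tate motivic tensor-triangular geometry.
\newblock Preprint, arXiv:2610.40806, 2026.

\bibitem[Tho97]{Tho97}
R.~W. Thomason.
\newblock The classification of triangulated subcategories.
\newblock {\em Compos. Math.}, 105(1):1--27, 1997.

\bibitem[Tho16]{Tho16}
Riley Thornton.
\newblock The homogeneous spectrum of Milnor-Witt $K$-theory.
\newblock {\em J. Algebra}, 459:376--388, 2016.

\bibitem[Voe95]{Voe95}
Vladimir Voevodsky.
\newblock A nilpotence theorem for cycles algebraically equivalent to zero.
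\newblock {\em Int. Math. Res. Not.}, (4):187--198, 1995.

\bibitem[Voe11]{Voe11}
Vladimir Voevodsky.
\newblock On motivic cohomology with $\mathbb{Z}/l$-coefficients.
\newblock {\em Ann. of Math. (2)}, 174(1):401--438, 2011.

\end{thebibliography}
\end{document}
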